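\documentclass{amsart}
\usepackage{amsfonts,amsthm,amssymb}

\newcommand{\mes}{\mathop{\mathrm{mes}}}
\newcommand{\N}{\mathbb{N}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}{Definition}

\begin{document}

\title[Kruglov operator and random permutations]{Kruglov operator and random permutations:\\ a direct comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Astashkin, Zanin, Semenov and Sukochev, a sequence of operators generated by the fixed points of random permutations is uniformly bounded in an r.i.\ space exactly when the Kruglov operator is bounded there. We give a short elementary proof, with better constants. It consists in comparing the probability of a given set of fixed points with the probability of the corresponding Poisson configuration.
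\end{abstract}

\maketitle

\section{Introduction}

Let $N,\omega_1,\omega_2,\dots$ be independent random variables on $[0,1]$, where $N$ has the Poisson distribution with mean $1$ and each $\omega_j$ is uniformly distributed on $[0,1]$. The \emph{Kruglov operator} is the positive linear operator in $L_1[0,1]$ given by
$$Kf=\sum_{j=1}^N f(\omega_j).$$

\begin{defi}
A rearrangement invariant (r.i.) space $E$ on $[0,1]$ has the Kruglov property if $K(E)\subset E$.
\end{defi}

Since $K$ is positive, this is the same as the boundedness of $K$ in $E$. The property is due to Braverman \cite{Br}. The operator is due to Astashkin and Sukochev \cite{AS05}, who used it to compare sums of independent functions with sums of disjoint ones.

A second family of operators originates in the combinatorial inequalities of Kwapie\'n and Sch\"utt \cite{KS}, which were carried over to r.i.\ spaces by Semenov \cite{Se} and by Montgomery-Smith and Semenov \cite{MS}. Let $\pi$ be a uniformly distributed random permutation of $[n]=\{1,\dots,n\}$, realized on $[0,1]$ by assigning an interval of length $1/n!$ to each permutation. Let $F_n=\{i:\pi(i)=i\}$ and $I_{n,i}=[\frac{i-1}n,\frac in)$. For $f\in L_1[0,1]$ put
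\begin{equation}\label{T}
T_nf=\sum_{i\in F_n}a_i,\qquad\text{where}\quad a_i=n\int_{I_{n,i}}f(t)\,dt .
\end{equation}

Astashkin, Zanin, Semenov and Sukochev \cite[Theorem 10 and Remark 11]{AZSS} showed that $K$ is bounded in $E$ if and only if $\sup_n\|T_n\|_E<\infty$, and that
$$\frac1{24}\sup_n\|T_n\|_E\le\|K\|_E\le3\sup_n\|T_n\|_E .$$
Their argument goes through auxiliary sums of independent functions. One implication uses a multinomial computation and two passages to the limit in distribution. The other uses a covering argument for the subsets of $[n]$ and a third such limit. Separable spaces require, in addition, two theorems from \cite{AS05} on particular Marcinkiewicz spaces.

We prove the same theorem (Theorem \ref{main}), with $4e$ and $1$ in place of $24$ and $3$, by comparing $T_n$ with $K$ directly. A set $U\subset[n]$ of size $k$ is the set of fixed points with probability roughly $e^{-1}(n-k)!/n!$, and the points $\omega_1,\dots,\omega_N$ occupy the corresponding intervals, one in each, with probability $e^{-1}n^{-k}$. The obvious inequalities
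\begin{equation}\label{fact}
n^{-k}\le\frac{(n-k)!}{n!}\le(n-k+1)^{-k}\qquad(0\le k\le n)
\end{equation}
then give one implication each. The separable case reduces to the inequality $(2k)!\ge(k!)^2$. No earlier result about $K$ or $T_n$ is used.

We keep the general plan of \cite{AZSS}: compare distribution functions with the help of derangement numbers, and pass through the second K\"othe dual. Our sets $\Omega_{n,U}$ are the Poisson analogues of the sets $F_U$ in \cite[Lemma 8]{AZSS}. Splitting a sum into two halves, and discarding Poisson configurations with multiple points, are familiar devices for independent summands; see, for example, the proof of \cite[Theorem 1]{AS10}. What shortens the argument is their use for the fixed points themselves, together with the direct proof of Lemma \ref{sep}. The paper ends with short derivations of two further results of \cite{AZSS}.

\section{Definitions and notation}

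As in \cite{AZSS} and \cite[2.a]{LT}, every r.i.\ space $E$ on $[0,1]$ is assumed either to be separable or to coincide with its second K\"othe dual $E''$. We normalize the norm by $\|1\|_E=1$ and write $\|T\|_E$ for the norm of an operator $T:E\to E$. Lebesgue measure is denoted by $\mes$, and $|U|$ is the cardinality of a finite set $U$. For $a\in\mathbb R^n$ and $U\subset[n]$ we set
$$f_a=\sum_{i=1}^na_i\chi_{I_{n,i}},\qquad a(U)=\sum_{i\in U}a_i .$$
Thus \eqref{T} reads $T_nf=a(F_n)$. The following textbook facts will be used (see \cite[Chapter II]{KPS} and \cite[1.b, 2.a]{LT}).

\begin{itemize}
\item[(a)] Let $y\in E$ and $C\ge1$. If $\mes\{|x|>\tau\}\le C\mes\{|y|>\tau\}$ for all $\tau>0$, then $x\in E$ and $\|x\|_E\le C\|y\|_E$.
\item[(b)] Averaging does not increase the norm: $\|f_a\|_E\le\|f\|_E$ for $a$ as in \eqref{T}.
\item[(c)] $E$ is a closed subspace of the r.i.\ space $E''$, with the same norm. If $y_n\to y$ a.e.\ and $\liminf_n\|y_n\|_{E''}=C<\infty$, then $y\in E''$ and $\|y\|_{E''}\le C$.
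\item[(d)] If $E$ is separable, then $L_\infty$ is dense in $E$, and $\|x\chi_{(0,\varepsilon)}\|_E\to0$ as $\varepsilon\to0$ for every $x\in E$.
\end{itemize}

Finally, $d_j=\sum_{i=0}^j(-1)^i/i!$ is the proportion of permutations of $j$ elements that have no fixed point. We have $d_j>0$ for $j\ge2$, and $d_j\to1/e$.

\section{Comparison of distribution functions}

Let $U\subset[n]$ and $|U|=k$. Counting permutations, we get
\begin{equation}\label{perm}
\mes\{F_n\supset U\}=\frac{(n-k)!}{n!},\qquad \mes\{F_n=U\}=d_{n-k}\,\frac{(n-k)!}{n!}.
\end{equation}
Let $\Omega_{n,U}$ be the event that $N=k$ and each interval $I_{n,i}$, $i\in U$, contains exactly one of the points $\omega_1,\dots,\omega_k$. For fixed $n$ these events are pairwise disjoint, and
\begin{equation}\label{pois}
\mes\Omega_{n,U}=\frac1{e\,k!}\cdot\frac{k!}{n^k}=\frac1{e\,n^k},\qquad Kf_a=a(U)\ \text{ on }\Omega_{n,U}\quad(a\in\mathbb R^n).
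\end{equation}

We first estimate from above the contribution of one half of the coordinates.

\begin{lem}\label{up}
Let $0\le a\in\mathbb R^n$, let $A\subset[n]$ have $m=\lceil n/2\rceil$ elements, and let $b\in\mathbb R^m$ be the vector with coordinates $a_i$, $i\in A$. Then
$$\mes\{a(F_n\cap A)>\tau\}\le e\mes\{Kf_b>\tau\}\qquad(\tau>0).$$
\end{lem}

\begin{proof}
After relabelling, $A=[m]$. If $U\subset A$ and $|U|=k$, then $n-k+1\ge n-m+1\ge m$. Hence, by \eqref{perm}, \eqref{fact} and \eqref{pois},
$$\mes\{F_n\cap A=U\}\le\frac{(n-k)!}{n!}\le m^{-k}=e\mes\Omega_{m,U}.$$
Sum this over all $U\subset A$ with $a(U)>\tau$. The corresponding events $\Omega_{m,U}$ are disjoint and are contained in $\{Kf_b>\tau\}$.
\end{proof}

The estimate from below becomes exact in the limit.

\begin{lem}\label{low}
Let $0\le f\in L_1[0,1]$. There are functions $y_n\ge0$ and numbers $0<c_n\le1$ $(n\ge3)$ such that $y_n\to Kf$ a.e., $c_n\to1$, and
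$$c_n\mes\{y_n>\tau\}\le\mes\{T_nf>\tau\}\qquad(\tau>0).$$
\end{lem}

\begin{proof}
Put $c_n=e\inf_{j\ge n/2}d_j$; then $0<c_n\le1$ and $c_n\to1$. Let $a$ be as in \eqref{T}. Define $y_n=a(U)$ on $\Omega_{n,U}$ whenever $|U|\le n/2$, and $y_n=0$ elsewhere. For $|U|=k\le n/2$, relations \eqref{perm}, \eqref{fact} and \eqref{pois} give
$$\mes\{F_n=U\}\ge d_{n-k}\,n^{-k}\ge c_n\mes\Omega_{n,U}.$$
Summing over such $U$ with $a(U)>\tau$, we obtain the required inequality.

Almost surely, $\omega_1,\dots,\omega_N$ are distinct Lebesgue points of $f$ in $(0,1)$. For all large $n$ they then lie in distinct intervals $I_{n,i}$, and $N\le n/2$. So $y_n$ is the sum of the averages of $f$ over these $N$ intervals, which tends to $\sum_{j=1}^Nf(\omega_j)=Kf$.
\end{proof}

One more comparison of tails takes care of separable spaces.

\begin{lem}\label{sep}
If $E$ is separable and $\|Kf\|_{E''}\le C\|f\|_E$ for all $f\in E$, then $K(E)\subset E$ and $\|K\|_E\le C$.
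\end{lem}

\begin{proof}
Fix $0<\varepsilon<1$ and put $\xi=K\chi_{(0,\varepsilon)}$. Choose $r\in\N$ so that $k!\ge e\,\varepsilon^{-k}$ for all $k\ge r$. Since $(i+j)!\ge i!\,j!$, we have $\mes\{N\ge j\}\le1/j!$, and for $k\ge r$
$$\mes\{N\ge2k\}\le\frac1{(k!)^2}\le\frac{\varepsilon^k}{e\,k!}=\mes\{N=k;\ \omega_1,\dots,\omega_k<\varepsilon\}\le\mes\{\xi\ge k\}.$$
The integer-valued function $z=\max(\lfloor N/2\rfloor-r,0)$ therefore satisfies
$$\mes\{z\ge k\}=\mes\{N\ge2(k+r)\}\le\mes\{\xi\ge k\}\qquad(k\ge1),$$
so that $\|z\|_{E''}\le\|\xi\|_{E''}\le C\|\chi_{(0,\varepsilon)}\|_E$. As $0\le N-2z\le2r+1$, the distance in $E''$ from $N$ to $L_\infty$ is at most $2C\|\chi_{(0,\varepsilon)}\|_E$. Letting $\varepsilon\to0$ and using (d) and (c), we get $N\in E$.

Now $|Kf|\le\|f\|_{L_\infty}N$ shows that $K(L_\infty)\subset E$. Since $L_\infty$ is dense in $E$ and $E$ is closed in $E''$, the lemma follows.
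\end{proof}

\section{Boundedness of the Kruglov operator and of the operators $T_n$}

\begin{thm}\label{main}
For every r.i.\ space $E$, the operator $K$ is bounded in $E$ if and only if $\sup_n\|T_n\|_E<\infty$. In this case
$$\frac1{4e}\sup_n\|T_n\|_E\le\|K\|_E\le\liminf_{n\to\infty}\|T_n\|_E .$$
\end{thm}

\begin{proof}
All the operators are positive, so it is enough to estimate them on functions $0\le f\in E$.

Necessity. Let $a$ be as in \eqref{T}, and let $A$, $m$, $b$ be as in Lemma \ref{up}. Since $n\le2m$, we have $\mes\{f_b>\tau\}\le2\mes\{f_a>\tau\}$ for all $\tau>0$. Hence Lemma \ref{up}, (a) and (b) yield
$$\|a(F_n\cap A)\|_E\le e\|K\|_E\|f_b\|_E\le2e\|K\|_E\|f_a\|_E\le2e\|K\|_E\|f\|_E .$$
Two sets $A,A'$ of size $m$ cover $[n]$, and then $T_nf\le a(F_n\cap A)+a(F_n\cap A')$. Thus $\|T_n\|_E\le4e\|K\|_E$.

Sufficiency. Suppose that $C=\liminf_n\|T_n\|_E<\infty$. By Lemma \ref{low} and (a), $\|y_n\|_E\le c_n^{-1}\|T_n\|_E\|f\|_E$. As $y_n\to Kf$ a.e.\ and $c_n\to1$, it follows from (c) that
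$$\|Kf\|_{E''}\le C\|f\|_E .$$
This is the assertion if $E=E''$. Otherwise $E$ is separable, and Lemma \ref{sep} applies.
\end{proof}

\begin{rem}
The proof shows that it suffices for some subsequence of the operators $T_n$ to be uniformly bounded. The constant $1$ in the right-hand inequality is best possible, since $\|K\|_{L_1}=\|T_n\|_{L_1}=1$.
\end{rem}

We conclude with two by-products. The first is \cite[Corollary 12]{AZSS}, with an explicit constant. There it is deduced from a theorem of \cite{MS} that reduces general matrices to diagonal ones; here that reduction is not needed. For further inequalities of this kind see \cite{AS16}.

\begin{cor}
Let $K$ be bounded in $E$. Let $x_1^*\ge\dots\ge x_{n^2}^*$ be the absolute values of the entries of a matrix $(x_{i,j})_{i,j=1}^n$, and let $a=(x_1^*,\dots,x_n^*)$. Then
$$\Big\|\sum_{i=1}^nx_{i,\pi(i)}\Big\|_E\le e\|K\|_E\Big(4\|f_a\|_E+\frac2n\sum_{k=n+1}^{n^2}x_k^*\Big).$$
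\end{cor}

\begin{proof}
Cut the sequence $(x_k^*)$ into consecutive blocks $b^1,b^2,\dots$ of length $m=\lceil n/2\rceil$, completing the last one with zeros. Any $k$ given positions of the matrix all lie on the graph of $\pi$ with probability at most $(n-k)!/n!$. So the proof of Lemma \ref{up} applies to each block, and the $s$th block contributes at most $e\|K\|_E\|f_{b^s}\|_E$ to the norm. As before, $\|f_{b^1}\|_E\le2\|f_a\|_E$. For $s\ge2$, the coordinates of $b^s$ do not exceed the arithmetic mean of those of $b^{s-1}$, whence
$$\sum_{s\ge2}\|f_{b^s}\|_E\le\frac1m\sum_{k=1}^{n^2}x_k^*\le2\|f_a\|_{L_1}+\frac2n\sum_{k=n+1}^{n^2}x_k^* .$$
It remains to use $\|f_a\|_{L_1}\le\|f_a\|_E$.
\end{proof}

The second is \cite[Corollary 3]{AZSS}. The Marcinkiewicz space below is the one constructed in that paper; Lemma \ref{sep} removes the need to study the asymptotics of the iterates of $K$. We write $x^*$ for the decreasing rearrangement of $|x|$, and $x\prec y$ if $\int_0^tx^*\le\int_0^ty^*$ for all $t\in[0,1]$. Recall that $x\prec y\in E$ implies $x\in E$. Recall also that, for $x,y\ge0$, the relation $x\prec y$ holds if and only if $\int(x-\tau)_+\le\int(y-\tau)_+$ for all real $\tau$.

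\begin{cor}
Every r.i.\ space $E$ with the Kruglov property strictly contains another r.i.\ space with this property.
\end{cor}

\begin{proof}
Since $N=K1\in E$, we have $E\ne L_\infty$. So the closure $E_0$ of $L_\infty$ in $E$ is separable, and $(E_0)''=E''$. By Lemma \ref{sep}, $K$ is bounded in $E_0$. This settles the case of nonseparable $E$.

Let $E$ be separable. Take $0<\varepsilon<1/\|K\|_E$ and put $h_n=(K^n1)^*$ and $g=\sum_{n\ge0}\varepsilon^nh_n\in E$. Let $M\subset E$ be the Marcinkiewicz space with unit ball $\{x:x\prec g\}$. If $0\le x\prec g$, then $Kx\prec Kg$: condition on $N$ and replace $x(\omega_j)$ by $g(\omega_j)$, one index at a time, in $\int(Kx-\tau)_+$. Moreover,
$$Kg=\sum_{n\ge0}\varepsilon^nKh_n\prec\sum_{n\ge0}\varepsilon^nh_{n+1}\le\varepsilon^{-1}g .$$
Hence $K$ is bounded in $M$. Finally, $\|g\chi_{(0,t)}\|_M=1$ for all $t\in(0,1)$, so the norms of $M$ and $E$ are not equivalent, by (d). Therefore $M\ne E$.
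\end{proof}

\end{document}
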